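\documentclass[letterpaper,12pt]{article}
\usepackage{palatino}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\bu}{\mathbf u}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\sh}{\operatorname{sh}}

\title{Passage times in the Hecke algebra and the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The length of the longest increasing subsequence of a uniform permutation has the law of the first row of a Young diagram in the regular representation of the Hecke algebra, for any parameter $q>0$. Applied to the Poisson points in overlapping rectangles, the second description produces operators that do not commute. We prove that for every fixed $0<q<1$ these operators become commutative under KPZ scaling and converge jointly to the directed landscape. This convergence fails for the symmetric group, $q=1$.
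\end{abstract}

\section{Introduction}

Ulam's problem has a geometric side and an algebraic side. The length of the longest increasing subsequence of a uniform permutation is a last passage time. It also has the law of the first row of a random irreducible component of the regular representation. Its Tracy--Widom limit was found by \citet{BDJ}, and \citet{Ok} rederived it within the group algebra. On the geometric side the full scaling limit is known: \citet{DV} showed that it is the directed landscape of \citet{DOV}. On the algebraic side, limit theorems at the edge concern commuting observables, such as the diagrams of nested subgroups, see \citet{BO,JS}. These lead to the Airy line ensemble. To reach the Airy sheet or the directed landscape, both ends of an interval must move, and the observables then cease to commute.

Here we determine their joint limit in the Hecke algebra. Fix $0<q\le 1$, and put $Q=1/q$ and $\kappa=Q-q$. On $\ell^2(S_m)$, with orthonormal basis $e_\sigma$, define
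\begin{equation}\label{e:g}
g_ie_\sigma=e_{\sigma s_i}+\kappa\,\one\{\sigma(i)<\sigma(i+1)\}\,e_\sigma,\qquad 1\le i<m,
\end{equation}
where $s_i$ exchanges $i$ and $i+1$. These self-adjoint operators satisfy the braid relations and $(g_i-Q)(g_i+q)=0$, and they form the regular representation of the Hecke algebra. Its isotypic components are indexed by Young diagrams $\lambda$ with $m$ boxes, the single row corresponding to $g_i=Q$. The {\bf first row operator} multiplies the component $\lambda$ by the length $\lambda(1)$ of its first row.

Let $\Pi$ be a rate one Poisson process in a large rectangle $\Omega$. Given its set of horizontal coordinates and its set of vertical coordinates, $\Pi$ is a uniform matching of these two sets. Let $\mathcal H$ be the Hilbert space that has the matchings as an orthonormal basis. For a rectangle $R\subset\Omega$, call two matchings $R$-equivalent if they have the same points outside $R$. The relative order of the points inside $R$ identifies each class with some $S_m$. The {\bf Hecke passage time} $X(R)$ is the operator on $\mathcal H$ that acts on each class as the first row operator.

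For an operator $A$ on $\mathcal H$, let $\tau(A)$ be the expectation of its normalized trace, and let $\|A\|_p=\tau(|A|^p)^{1/p}$. Commuting self-adjoint operators have a joint law under $\tau$. For every $q$, the law of $X(R)$ is that of the last passage time $G(R)$, the largest number of points of $\Pi$ on an increasing path in $R$. The two agree in the crystal limit $q\to0$ of \citet{DJM}. For $q>0$, however, overlapping rectangles give noncommuting operators, as is already visible from $g_1g_2\ne g_2g_1$.

For $\bu=(x,s;y,t)$ with $s<t$, set
\[
R_N(\bu)=(sN+2xN^{2/3},\,tN+2yN^{2/3}]\times(sN,tN],
\]
\[
X_N(\bu)=N^{-1/3}\bigl(X(R_N(\bu))-2(t-s)N-2(y-x)N^{2/3}\bigr),
\]
and define $G_N(\bu)$ from $G$ in the same way. We take $\Omega=(-TN,TN]^2$, where $(-T,T)$ contains all the times under consideration. By \citet[Theorem 1.7]{DV}, the finite-dimensional distributions of $G_N$ converge to those of the directed landscape $\cL$. Our main result says that the Hecke passage times are close to a commuting copy of $G_N$.

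\begin{theorem}\label{t:main}
Fix $0<q<1$ and $\bu_1,\dots,\bu_r$. For large $N$ there are commuting self-adjoint operators $Y_{N,1},\dots,Y_{N,r}$ on $\mathcal H$ with the joint law of $G_N(\bu_1),\dots,G_N(\bu_r)$, such that
\[
\lim_{N\to\infty}\|X_N(\bu_i)-Y_{N,i}\|_2=0,\qquad 1\le i\le r.
\]
\end{theorem}

\begin{corollary}\label{c:main}
Fix $0<q<1$. For all $\bu_1,\dots,\bu_r$, not necessarily distinct, and all bounded functions $f_i:\mathbb R\to\mathbb R$ with finitely many discontinuities,
\begin{equation}\label{e:main}
\lim_{N\to\infty}\tau\bigl(f_1(X_N(\bu_1))\cdots f_r(X_N(\bu_r))\bigr)=\E\prod_{i=1}^r f_i(\cL(\bu_i)).
\end{equation}
\end{corollary}

For example, let $P_i=\one\{X_N(\bu_i)\le a_i\}$. The probability that successive quantum measurements of $P_1,\dots,P_r$ all return $1$ is $\tau(P_1\cdots P_r\cdots P_1)$. It tends to $\Prob(\cL(\bu_i)\le a_i\text{ for all }i)$, whatever the order of the measurements.

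Although the one-point laws do not depend on $q$, the deformation is essential.

\begin{proposition}\label{p:q1}
For $q=1$, the limit \eqref{e:main} fails for some choice of points and continuous functions with $r=2$.
\end{proposition}

The heart of the proof is Theorem~\ref{t:sheet}. It says that one seminormal basis nearly diagonalizes the first row operators of all intervals in a KPZ window, with eigenvalues given by jeu de taquin. We show that the diagonal entries of Jucys--Murphy elements in this basis solve a polymer-type recursion across the rows of a tableau. The solution is bounded above in terms of a last passage value. This value has exactly the law of the operator it bounds, and the Golden--Thompson inequality then forces the two to be close. We never need a lower bound on matrix elements, where cancellations would have to be controlled.

Replacing a polymer recursion by its max-plus version, and using one-point laws to complete an identification, are techniques that appear for commuting variables in \citet{VW}. For the second, see also \citet{DZ}. Our last passage value is a discrete relative of the melon formulas in \citet{DOV} and \citet{DS}.

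There are several related results on noncommuting observables. \citet{Bi} and \citet{CC} relate quantum random walks in rank one to Pitman's theorem. \citet{BB} obtain a commutative Gaussian limit for global statistics of overlapping unitary subgroups. The colored ASEP and six-vertex models, whose landscape limit is due to \citet{ACH}, are also built from the Hecke algebra, but there its elements serve as Markov kernels and the heights are ordinary random variables. We know of no earlier joint edge limit for the noncommuting operators $X(R)$ at any $q>0$. We do not identify the limit at $q=1$, and we do not treat $q\to1$.

Section~\ref{s:basics} collects the algebraic facts and two comparison lemmas, and states Theorem~\ref{t:sheet}. Section~\ref{s:rec} derives the recursion and proves that theorem, using an estimate on deep rows that is established in Section~\ref{s:deep}. Section~\ref{s:land} proves an approximate metric composition law and deduces the three results above. The appendix contains a bound on the discrete Bessel kernel.

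\section{Basics of Hecke algebras and tableaux}\label{s:basics}

This section constructs the commuting operators with which the Hecke passage times will be compared. Until Subsection~\ref{s:q1} we fix $q<1$. On $\ell^2(S_m)$, the state $\tau$ is the normalized trace. We set $\eps=10^{-3}$. Constants $C$ may depend on $q$ and on the window size $K$ introduced below.

\subsection{Labels and Jucys--Murphy elements}

For an interval $I=(a,b]=\{a+1,\dots,b\}\subset(0,m]$, let $H(I)=H(a,b)$ be the unital algebra generated by $g_{a+1},\dots,g_{b-1}$. The {\bf Jucys--Murphy element} of $I$ is
\[
J(a,b)=g_{b-1}\cdots g_{a+1}\,g_{a+1}\cdots g_{b-1},\qquad J(a,a+1)=1.
\]
The content of a box is its column index minus its row index, and $f^\lambda$ is the number of standard tableaux of shape $\lambda$. We use the following facts, see \citet{We,Ram}.
\begin{itemize}
\item[(H1)] $H(a,b)$ is semisimple. Its irreducible modules $V_\lambda$ are indexed by diagrams with $b-a$ boxes and have dimension $f^\lambda$.
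\item[(H2)] The restriction of $V_\lambda$ to $H(a,b-1)$, or to $H(a+1,b)$, is the direct sum of the $V_\mu$ with $\mu$ obtained from $\lambda$ by removing a box.
\item[(H3)] On the summand $V_\mu$ of the restriction to $H(a,b-1)$, the element $J(a,b)$ acts as $Q^{2c}$, where $c$ is the content of $\lambda/\mu$.
\end{itemize}

The isotypic projections of $H(I)$ are orthogonal, since the generators are self-adjoint. They define a diagram-valued observable $\lambda(I)$, the {\bf label} of $I$. It commutes with $H(I)$, and hence with the labels of subintervals. Write $X(a,b)$ for the first row of the label of $(a,b]$. The elements $J(a,i)$, $a<i\le b$, commute, and by (H3) they list the contents of all boxes of this label. The largest content is $X(a,b)-1$. Therefore
\begin{equation}\label{e:JX}
J(a,i)\le Q^{2X(a,b)}\quad(a<i\le b),\qquad\quad Q^{2X(a,b)}\le Q^2\sum_{i=a+1}^bJ(a,i).
\end{equation}

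\subsection{Chains and classical passage times}

A {\bf chain} is a nested sequence of intervals in $(0,m]$, one of each size $1,\dots,m$. The labels along a chain commute and, by (H2), form a standard tableau. The regular representation contains $f^\lambda$ copies of $V_\lambda$. So each tableau of shape $\lambda$ has probability $f^\lambda/m!$ under $\tau$. We call this the Plancherel law.

For $\sigma\in S_m$, let $\sh(a,b)$ be the Robinson--Schensted shape of $\sigma(a+1),\dots,\sigma(b)$. Its first row $G(a,b)$ is the length of the longest increasing subsequence of this word. Shapes of nested intervals are nested, and they obey the {\bf local rule} of jeu de taquin: if two diagrams lie strictly between $\sh(a+1,b-1)$ and $\sh(a,b)$, then one is $\sh(a,b-1)$ and the other is $\sh(a+1,b)$. See \citet[Section 3.9]{Sa} and Fomin's Appendix 1 in \citet{St}.

\begin{lemma}\label{l:chain}
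The shapes along any chain determine the shapes of all intervals. For uniform $\sigma$, they form a tableau with the Plancherel law.
\end{lemma}
\begin{proof}
Encode a chain by the word recording whether each extension is to the left or to the right. Changing the first letter, or exchanging two different adjacent letters, changes a single interval. These moves connect all chains. By the local rule, each move acts on tableaux by an involution that preserves the final shape. Every interval lies on a chain, which gives the first claim. The second follows because the chain $(0,1],(0,2],\dots$ gives the recording tableau of $\sigma$.
\end{proof}

Given a chain, $G(a,b)$ is thus a function of a tableau. Let $\widehat G(a,b)$ be the same function of the labels along that chain. The operators $\widehat G(a,b)$ commute and have the joint law of the $G(a,b)$.

\begin{theorem}\label{t:sheet}
Fix $K\ge1$. Let $0\le a_0\le a<b_0\le b\le m$ and $n=b_0-a$, and assume that $(a-a_0)+(b-b_0)\le Kn^{5/6}$. For any chain containing $(a,b_0]\subset(a_0,b_0]\subset(a_0,b]$,
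\[
\|X(a,b)-\widehat G(a,b)\|_2\le Cn^{1/6-\eps/6}.
\]
\end{theorem}

\subsection{Comparison of operators}

Under the Plancherel law with $n$ boxes, the convergence of moments in \citet{BDJ} gives
\begin{equation}\label{e:BDJ}
\|\lambda(1)-2\sqrt n\|_4\le Cn^{1/6}.
\end{equation}
If $A$ and $B$ both have the law of this $\lambda(1)$, then H\"older's inequality yields
\begin{equation}\label{e:interp}
\|A-B\|_4\le Cn^{1/6},\qquad \|A-B\|_2\le Cn^{1/9}\|A-B\|_1^{1/3}.
\end{equation}
The next lemma turns an upper bound on diagonal entries into closeness.

\begin{lemma}\label{l:GT}
Let $A,B$ be Hermitian matrices with $\tau(A)=\tau(B)$, and let $\Delta\ge0$. Let $\xi_i$ be an orthonormal eigenbasis of $B$ with eigenvalues $\beta_i$. Suppose that
\[
\langle\xi_i,Q^{2A}\xi_i\rangle\le Q^{2(\beta_i+\Delta)}
\]
for all but a fraction $\eta$ of the indices. Then
\[
\|A-B\|_1\le2\Delta+\frac1{\log Q}+4\sqrt\eta\,\|A-B\|_2.
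\]
\end{lemma}
\begin{proof}
Let $F$ be the diagonal matrix in the basis $\xi_i$ for which $Q^{2F}$ and $Q^{2A}$ have the same diagonal. The Golden--Thompson inequality \citep[Section IX.3]{Bh} gives
\[
\tau(Q^{2(A-F)})\le\tau(Q^{2A}Q^{-2F})=1,
\]
so $\tau((A-F)_+)\le1/(2\log Q)$. Let $P$ project onto the vectors $\xi_i$ that satisfy the assumed bound, and put $S=A-B$. Then $PSP\le P(A-F)_+P+\Delta$, and Cauchy--Schwarz gives $\|S-PSP\|_1\le2\sqrt\eta\|S\|_2$. Hence
\[
\tau(S_+)\le\frac1{2\log Q}+\Delta+2\sqrt\eta\|S\|_2.
\]
Finally, $\|S\|_1=2\tau(S_+)$ because $\tau(S)=0$.
\end{proof}

\begin{lemma}\label{l:coupling}
Let $A$ and $B$ be two finite tuples of self-adjoint operators with eigenvalues in a fixed countable set. Assume that each tuple is commutative. There is a coupling $(\alpha,\beta)$ of their laws such that
\[
\|f(A)-f(B)\|_2^2=\E(f(\alpha)-f(\beta))^2
\]
for every real $f$ that is square integrable under both laws. In particular, for square integrable tuples, if $|f(x)-f(y)|\le\sum_i|x_i-y_i|$, then $\|f(A)-f(B)\|_2\le\sum_i\|A_i-B_i\|_2$.
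\end{lemma}
\begin{proof}
Let $P_x$ and $P'_y$ be the joint spectral projections. The numbers $\tau(P_xP'_y)=\tau(P_xP'_yP_x)$ are nonnegative and define a coupling. Expanding the square gives the identity. Apply it to $f$ and to the coordinate functions for the last claim.
\end{proof}

\section{Matrix elements and passage times}\label{s:rec}

We now prove Theorem~\ref{t:sheet}. If $b=b_0$, then $(a,b]$ is on the chain and the two operators are equal, so assume $b>b_0$. Put $z=a-a_0$ and $M=z+b-b_0$. The chain contains the intervals
\[
I_j=(a-j,b_0]\quad(0\le j\le z),\qquad I_j=(a_0,b_0+j-z]\quad(z\le j\le M).
\]
Let $\mu_0\subset\dots\subset\mu_M$ be possible values of their labels, so that $|\mu_j|=n+j$. Let $r_j$ be the row of the box $\mu_j/\mu_{j-1}$. For $k\ge1$, let
\[
\ell_j(k)=\mu_j(k)-k+1
\]
be the content of the first empty box in row $k$. It is strictly decreasing in $k$. We write $\mu\pm\square_k$ for $\mu$ with a box added to, or removed from, row $k$.

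\subsection{The recursion}

For a nonzero integer $d$, set
\begin{equation}\label{e:p}
p(d)=\Bigl(\frac{Q-Q^{-1}}{Q^d-Q^{-d}}\Bigr)^2\le Q^{2-2|d|}.
\end{equation}
This decreases with $|d|$, and $p(\pm1)=1$. Define $Z_0(k)=Q^{2\ell_0(k)}$ for all $k\ge1$. For $j\ge1$, with $d=\ell_j(k)-\ell_{j-1}(r_j)$, define
\begin{equation}\label{e:rec}
Z_j(k)=(1-p(d))\,Z_{j-1}(k)+p(d)\,Q^{2d\one\{j>z\}}\,Z_{j-1}(r_j).
\end{equation}
Note that $d\ge2$ for $k<r_j$, that $d=1$ for $k=r_j$, and that $d\le-1$ for $k>r_j$.

For $j<M$, let $I_j^+$ be $I_j$ extended by one site to the right. Let $J_j=J(a,b')$, where $b'$ is the right end of $I_j^+$.

\begin{proposition}\label{p:rec}
Let $j<M$ and suppose that $\mu_j+\square_k$ is a diagram. Let $P$ be the projection on which $\lambda(I_i)=\mu_i$ for $0\le i\le j$ and $\lambda(I_j^+)=\mu_j+\square_k$. Then $PJ_jP=Z_j(k)P$.
\end{proposition}
\begin{proof}
The case $j=0$ is (H3). Let $j\ge1$ and argue by induction. Put $r=r_j$, $c=\ell_j(k)$ and $c'=\ell_{j-1}(r)$, so that $d=c-c'$.

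Let $E\ge P$ be the projection obtained by dropping the condition on $\lambda(I_j)$. Write $E=E_1+E_2$, where $E_1$ is the part on which $\lambda(I_{j-1}^+)=\mu_{j-1}+\square_r$. If $|d|=1$, the two new boxes are adjacent and $E=E_1=P$. Otherwise $\lambda(I_{j-1}^+)=\mu_{j-1}+\square_k$ on $E_2$. The element $J_{j-1}$ lies in $H(I_{j-1}^+)$, so it commutes with the labels of $I_{j-1}^+$ and $I_j^+$. The induction hypothesis gives
\begin{equation}\label{e:EJE}
EJ_{j-1}E=Z_{j-1}(r)E_1+Z_{j-1}(k)E_2.
\end{equation}
Consider the elements of $H(I_j^+)$ that commute with $H(I_{j-1})$. By (H2) and Schur's lemma, they act on the range of $E$ through an algebra of $2\times2$ matrices, or of scalars when $|d|=1$. In this algebra $P$ and $E_1$ have rank one. Let $A$ and $A'$ be the Jucys--Murphy elements of $I_j^+$ and $I_{j-1}^+$. By (H3), on the range of $E$,
\begin{equation}\label{e:AA}
A=Q^{2c}P+Q^{2c'}(E-P),\qquad A'=Q^{2c'}E_1+Q^{2c}E_2.
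\end{equation}

Suppose first that $j\le z$. Then $J_j=J_{j-1}$ and $PE_1P=\theta P$ for a scalar $\theta$. By \eqref{e:EJE} it is enough to show that $\theta=p(d)$. This is clear if $|d|=1$. Otherwise \eqref{e:AA} shows that the $2\times2$ matrix $A(A')^{-1}$ has determinant $1$ and trace $2+\theta(Q^d-Q^{-d})^2$. With $W=g_{b_0}\cdots g_{a-j+2}$ and $g=g_{a-j+1}$ we have $A=Wg^2W^*$ and $A'=WW^*$. So $A(A')^{-1}=Wg^2W^{-1}$ has all its eigenvalues in $\{Q^2,Q^{-2}\}$. As the determinant is $1$ and $Q\ne1$, each occurs once. Comparing traces gives $\theta=p(d)$.

Now suppose that $j>z$. Then $I_{j-1}^+=I_j$ and $P=E_1$. The last generator $g$ of $H(I_j^+)$ commutes with $H(I_{j-1})$. Moreover $J_j=gJ_{j-1}g$ and $A=gA'g$. Write $PgP=\gamma P$. Since $g^{-1}=g-\kappa$, we have $gA'=A(g-\kappa)$. Multiplying by $P$ on both sides gives $\gamma-\kappa=Q^{-2d}\gamma$, and hence $\gamma^2=Q^{2d}p(d)$. Using $g^2=1+\kappa g$, we get
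\[
PgE_1gP=Q^{2d}p(d)P,\qquad PgE_2gP=(1+\kappa\gamma-\gamma^2)P=(1-p(d))P.
\]
Together with \eqref{e:EJE}, this is \eqref{e:rec}.
\end{proof}

\subsection{From the recursion to last passage}

We attach three quantities to the word $r_1,\dots,r_M$ and a row $l\ge1$.
\begin{itemize}
\item For $j\le z$, $F_j(l)$ is the minimum of $\#\{1\le i\le j:r_i=k_i\}$ over $1\le k_1\le\dots\le k_j\le l$.
\item $L(l)$ is the length of the longest weakly decreasing subsequence of $r_{z+1},\dots,r_M$ with entries at most $l$.
\item $s(l)$ is the length of the longest strictly monotone subsequence of $r_1,\dots,r_M$ with entries at most $l$. In particular, $s(l)\le l$.
\end{itemize}
The first is a first passage time across the rows, the second is a last passage time, and the third will control entropy. Set
\[
V(l)=\ell_z(l)-F_z(l)+L(l).
\]

\begin{lemma}\label{l:paths}
For $z\le j<M$,
\[
Z_j(r_{j+1})\le\sum_{l=1}^{n+M}(1+Q^2M)^{2s(l)}Q^{2V(l)}.
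\]
\end{lemma}
\begin{proof}
With $d$ as in \eqref{e:rec}, consider the averaging map
\begin{equation}\label{e:avg}
f(k)\longmapsto f(r_j)+(1-p(d))\bigl(f(k)-f(r_j)\bigr).
\end{equation}
The factor $1-p(d)$ is nonnegative and increases as $k$ moves away from $r_j$. So this map preserves nonincreasing functions, and it preserves nondecreasing functions.

For $j\le z$ the recursion is \eqref{e:avg}, and $Z_0$ is nonincreasing. Therefore
\[
Z_j(k)\le Z_{j-1}(k)+\one\{r_j<k\}\,p(d)Z_{j-1}(r_j).
\]
Put $U_j=\ell_j-F_j$. Appending $k_j=k$ to an optimal sequence shows that $U_j(k)\ge U_{j-1}(k)$. If $r_j<k$, it also shows that $F_j(k)\le F_{j-1}(r_j)$, and then \eqref{e:p} gives $p(d)Q^{2U_{j-1}(r_j)}\le Q^{2+2U_j(k)}$. Let $S_j(k)$ be the sum of $Q^{2\,\mathrm{length}}$ over the strictly increasing subsequences of $r_1,\dots,r_j$ with entries less than $k$, including the empty one. Then
\[
S_j(k)=S_{j-1}(k)+\one\{r_j<k\}Q^2S_{j-1}(r_j),
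\]
and induction gives $Z_j\le S_jQ^{2U_j}$ for $j\le z$. Also $S_z(l)\le(1+Q^2M)^{s(l)}$.

For $j\ge z$, let $\bar Z_j\ge Z_j$ solve \eqref{e:rec} with $\bar Z_z=S_zQ^{2U_z}$. The functions $Q^{-2\ell_j}\bar Z_j$ evolve by \eqref{e:avg}. They start from $S_zQ^{-2F_z}$, which is nondecreasing in $k$, so they remain nondecreasing. Using this for $k\ge r_j$, and \eqref{e:p} for $k<r_j$, we obtain
\[
\bar Z_j(k)\le Q^{2\one\{r_j=k\}}\bar Z_{j-1}(k)+\one\{r_j>k\}\,Q^2\bar Z_{j-1}(r_j).
\]
Iterate this down to time $z$, starting from $k=r_{j+1}$. A term of the expansion is determined by the times at which the second summand is chosen, and it ends with $\bar Z_z(l)$ for some $l\le n+M$. The letters at the chosen times form a strictly decreasing subsequence with entries at most $l$. So at most $(1+M)^{s(l)}$ terms end at $l$. In each of them, the letters that contribute a factor $Q^2$ form a weakly decreasing subsequence with entries at most $l$. Each such term is therefore at most $Q^{2L(l)}\bar Z_z(l)$.
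\end{proof}

\begin{lemma}\label{l:crystal}
Let $\mu_j$ be the shapes of a permutation $\sigma$ on the intervals $I_j$. Then $V(l)\le G(a,b)$ for all $l$.
\end{lemma}
\begin{proof}
We first check that $\mu_z(k)+L(k)$ is nonincreasing in $k$. Take an optimal subsequence for $L(k+1)$. Let $t$ be the time of its last letter $k+1$, with $t=z$ if there is none. Replace its letters $k+1$ by all the letters $k$ at times in $(z,t]$. This gives
\[
L(k)\ge L(k+1)-\bigl(\mu_t(k+1)-\mu_z(k+1)\bigr)+\bigl(\mu_t(k)-\mu_z(k)\bigr),
\]
and the monotonicity follows from $\mu_t(k)\ge\mu_t(k+1)$.

We prove the stronger bound $\mu_z(l)-F_z(l)+L(l)\le G(a,b)$ by induction on $z$. For $z=0$ the left side is at most $\mu_0(1)+L(1)=G(a,b)$. For $z\ge1$, take an optimal sequence for $F_z(l)$ and let $k=k_z\le l$. By the monotonicity,
\[
\mu_z(l)-F_z(l)+L(l)\le\mu_{z-1}(k)-F_{z-1}(k)+L(k).
\]
It now suffices to show that $L(k)$ does not decrease when $a_0$ is replaced by $a_0+1$.

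For $z\le t\le M$, let $\mu'_t$ be the shape on $I_t$ with its leftmost site removed. Let $h_t$ be the row of $\mu_t/\mu'_t$, and for $t>z$ let $r'_t$ be the row of $\mu'_t/\mu'_{t-1}$. Call $t$ exceptional if $\mu_t/\mu'_{t-1}$ is a vertical domino. By the local rule, $r'_t=r_t$ and $h_t=h_{t-1}$ at all other times. At an exceptional time,
\[
r_t=h_t=h_{t-1}+1,\qquad r'_t=r_t-1,\qquad\mu_t(r_t-1)=\mu_t(r_t).
\]
The letters at exceptional times thus increase strictly, and an optimal subsequence for $L(k)$ contains at most one such time. If it contains none, it is also a subsequence of $r'$.

Suppose it contains the exceptional time $t$, with $r_t=i+1$. Let $t'\ge t$ be the time of its last letter $i+1$. Rows $i$ and $i+1$ are equal at time $t$, so $(t,t']$ contains at least as many letters $i$ as letters $i+1$. Replace the part of the subsequence in $(t,t']$ by all these letters $i$. None of the new times is exceptional, since exceptional letters after $t$ exceed $i+1$. The new subsequence is at least as long, and it stays weakly decreasing when $r_t$ is lowered to $r'_t=i$.
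\end{proof}

\subsection{Proof of Theorem~\ref{t:sheet}}

The entropy factor in Lemma~\ref{l:paths} is negligible for rows $l\le n^{0.16}$. For deeper rows we need the following estimate, whose proof occupies the next section.

\begin{proposition}\label{p:deep}
Under the Plancherel law, with probability at least $1-Cn^{-\eps}$,
\[
V(l)+n^\eps s(l)\le2\sqrt n+\frac{M-z}{\sqrt n}-n^{1/4}\qquad\text{for all }n^{0.16}\le l\le n+M.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:sheet}]
We may assume that $n$ is large. Both $X=X(a,b)$ and $\widehat G=\widehat G(a,b)$ have the law of the first row of a Plancherel diagram with $n+M-z$ boxes. Since
\[
2\sqrt{n+M-z}=2\sqrt n+(M-z)/\sqrt n+O(n^{1/6}),
\]
\eqref{e:BDJ} shows that $\widehat G$ exceeds the right side in Proposition~\ref{p:deep} with probability at least $1-Cn^{-1/3}$. Every tableau comes from a permutation, so Lemma~\ref{l:crystal} gives $V(l)\le\widehat G$ for the remaining rows. Hence, with probability at least $1-Cn^{-\eps}$,
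\begin{equation}\label{e:good}
V(l)+n^\eps s(l)\le\widehat G+n^{0.161}\qquad\text{for all }l\le n+M.
\end{equation}

Take an orthonormal joint eigenbasis of the labels along the chain. Let $\xi$ be a basis vector whose tableau satisfies \eqref{e:good}, and let $\beta$ be its eigenvalue for $\widehat G$. Its eigenvalue for $X(a,b_0)=\widehat G(a,b_0)$ is at most $\beta$. By \eqref{e:JX}, Proposition~\ref{p:rec} and Lemma~\ref{l:paths},
\[
\langle\xi,Q^{2X}\xi\rangle\le Q^2\Bigl(nQ^{2\beta}+\sum_{j=z}^{M-1}Z_j(r_{j+1})\Bigr)\le Cn^2Q^{2(\beta+n^{0.161})}.
\]
Here we used $1+Q^2M\le Q^{n^\eps}$. Lemma~\ref{l:GT} and the first bound in \eqref{e:interp} give $\|X-\widehat G\|_1\le Cn^{1/6-\eps/2}$. The second bound in \eqref{e:interp} gives the theorem.
\end{proof}

\section{Deep rows of Plancherel tableaux}\label{s:deep}

Here we prove Proposition~\ref{p:deep}. No row grows much faster than $n^{-1/2}$ boxes per step, and rows near the edge do not grow much more slowly. A path through a deep row therefore cannot recover the cost of its depth.

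Throughout, $n$ is large and $M\le Kn^{5/6}$. Under the Plancherel law, a sequence $\mu_0\subset\dots\subset\mu_M$ has probability
\begin{equation}\label{e:growth}
f^{\mu_0}f^{\mu_M}/(n+M)!\,.
\end{equation}

\subsection{Speed of the rows}

The first lemma is a multi-time form of the Cauchy--Schwarz bound of \citet{VK}.

\begin{lemma}\label{l:speed}
For distinct times $j_1,\dots,j_s$ and any rows $k_1,\dots,k_s$,
\[
\Prob(r_{j_1}=k_1,\dots,r_{j_s}=k_s)\le n^{-s/2}.
\]
\end{lemma}
\begin{proof}
Work in the space with the diagrams as an orthonormal basis. Let $\mathsf U_k$ add a box in row $k$, giving zero if this is impossible, and let $\mathsf U=\sum_k\mathsf U_k$. Then $\|\mathsf U_k\|\le1$. The relation $\mathsf U^*\mathsf U-\mathsf U\mathsf U^*=1$ shows by induction that $\mathsf U$ has norm $\sqrt i$ on diagrams with $i-1$ boxes. The vectors $\psi_i(\lambda)=f^\lambda/\sqrt{i!}$, $|\lambda|=i$, have norm one. By \eqref{e:growth}, the probability is $\langle\psi_{n+M},B_M\cdots B_1\psi_n\rangle$, where $B_j=\mathsf U_{k_i}/\sqrt{n+j}$ if $j=j_i$, and $B_j=\mathsf U/\sqrt{n+j}$ otherwise. Bound each factor by its norm.
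\end{proof}

For an interval $I\subset\{1,\dots,M\}$, put $\omega_k(I)=\#\{j\in I:r_j=k\}$ and $\rho(I)=|I|/\sqrt n$. The crowding around row $k$ is measured by
\[
\varphi_j(k)=\frac Mn+\sum_{i\ne k}\frac1{(\ell_j(k)-\ell_j(i))^2}.
\]

\begin{lemma}\label{l:rows}
With probability at least $1-C/n$, we have $s(l)\le n^{0.42}$ for all $l$, and for all $k\le n+M$ and all intervals $I$,
\begin{align}
\omega_k(I)&\le\rho(I)+n^\eps\bigl(1+\sqrt{\rho(I)}\bigr),\label{e:up}\\
\omega_k(I)&\ge\rho(I)-n^\eps\bigl(1+\sqrt{\rho(I)}\bigr)-n^{-1/2}\sum_{j\in I}\varphi_j(k).\label{e:low}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{e:BDJ} and transposition, $\mu_M$ has at most $3\sqrt n$ rows with probability at least $1-C/n$. By Lemma~\ref{l:speed}, the expected number of strictly monotone subsequences of length $s$ with entries at most $3\sqrt n$ is at most $2(3M)^s/(s!)^2$. For $s=\lceil n^{0.42}\rceil$ this is less than $1/n$.

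Fix $k$ and $I$, and put $\omega=\omega_k(I)$, $\rho=\rho(I)$ and $t=1/(1+\sqrt\rho)$. Expanding the product and using Lemma~\ref{l:speed} gives $\E(1+t)^\omega\le e^{t\rho}$. Since $\log(1+t)\ge t/(1+t)$, outside an event of probability $\exp(-n^{\eps/2})$ we have $\omega\le(1+t)(\rho+n^{\eps/2}/t)$. This implies \eqref{e:up}.

For \eqref{e:low} we average the two directions of time, as in \citet{LZ}. By \eqref{e:growth}, the sequence $\mu_j$ is Markov in both directions. Given $\mu_j=\mu$, the events $r_{j+1}=k$ and $r_j=k$ have probabilities
\[
\pi_j^+=\frac{f^{\mu+\square_k}}{(n+j+1)f^\mu},\qquad\pi_j^-=\frac{f^{\mu-\square_k}}{f^\mu}.
\]
For large $h$ and $x_i=\mu(i)+h-i$, $1\le i\le h$, Frobenius' formula reads $f^\mu=|\mu|!\prod_{i<i'}(x_i-x_{i'})/\prod_ix_i!$. Substituting it and letting $h\to\infty$ gives
\[
\pi_j^+\pi_j^-=\frac1{n+j}\prod_{i\ne k}\Bigl(1-\frac1{(\ell_j(k)-\ell_j(i))^2}\Bigr).
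\]
All factors of the product lie in $[0,1]$. Hence $(\pi_j^++\pi_j^-)/2\ge n^{-1/2}(1-\varphi_j(k))$, and
\[
\Sigma:=\frac12\sum_{j\in I}(\pi_{j-1}^++\pi_j^-)\ge\rho-1-n^{-1/2}\sum_{j\in I}\varphi_j(k).
\]
Conditioning one step at a time shows that $\exp(-t\omega+(1-e^{-t})\sum_{j\in I}\pi_{j-1}^+)$ has mean at most one. Conditioning backwards shows the same with $\pi_j^-$ in place of $\pi_{j-1}^+$. By Cauchy--Schwarz, $\E\exp(-t\omega+(1-e^{-t})\Sigma)\le1$. Outside an event of probability $\exp(-n^{\eps/2})$ we therefore have $\omega\ge(1-t/2)\Sigma-n^{\eps/2}/t$, which implies \eqref{e:low}. Finally, take a union bound over $k$ and $I$.
\end{proof}

\subsection{Depth and spacing}

Define the {\bf depth} of row $k$ at time $j$ by $D_j(k)=2\sqrt n+j/\sqrt n-\ell_j(k)$. Put $u=n^{0.3}$. Let $\Phi_j$ be the maximum of $\varphi_j(k)$ over the rows with $D_j(k)\le u$, or zero if there are none.

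\begin{lemma}\label{l:depth}
With probability at least $1-Cn^{-\eps}$,
\[
D_z(l)\ge n^{1/6-\eps}l^{2/3}\quad\text{for }n^{0.16}\le l\le n+M,\qquad\text{and}\qquad n^{-1/2}\sum_{j=1}^M\Phi_j\le n^{4/15+\eps}.
\]
\end{lemma}
\begin{proof}
Both bounds come from Lemma~\ref{l:bessel}. Note that $2\sqrt n+j/\sqrt n\ge2\sqrt{n+j}$.

First take $\theta=\sqrt{n+z}$. The number of rows with $\ell(k)\ge2\theta-v$ is nondecreasing as a diagram grows. A Poisson variable with integer mean $\theta^2$ is at least $\theta^2$ with probability at least $1/2$. So \eqref{e:count} also holds for $\mu_z$, with a larger constant. By Markov's inequality,
\[
\Prob\bigl(D_z(l)\le2n^{1/6-\eps}l^{2/3}\bigr)\le Cn^{-3\eps/2},\qquad l\ge n^{0.16}/2.
\]
A union bound over powers of two and the monotonicity of $D_z$ give the first claim.

For the second, split $\{1,\dots,M\}$ into at most $Cn^{1/3}$ blocks of length at most $\sqrt n$. For a block starting at $j_0$, take $\theta=\sqrt{n+j_0}$. Let $\delta(\mu)$ be the least distance between two of the points $\mu(k)-k+1$ in $[2\theta-2u,\infty)$, or $\infty$ if there is no such pair. If $j$ is in the block and $D_j(k)\le u$, then $\ell_j(k)\ge2\theta-u$. Thus
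\[
\Phi_j\le M/n+4\delta(\mu_j)^{-2}+2/u.
\]
Integrating \eqref{e:gap} shows that the Poissonized mean of $\delta^{-2}$ is at most $Cu^2\theta^{-4/3}\le Cn^{-1/15}$. Each size $n+j$ in the block has Poisson$(\theta^2)$ probability at least $1/(C\sqrt n)$. So the sum of $\E\delta(\mu_j)^{-2}$ over the block is at most $Cn^{1/2-1/15}$. Summing over blocks gives $\E\,n^{-1/2}\sum_j\Phi_j\le Cn^{4/15}$, and Markov's inequality applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:deep}]
Work on the events of Lemmas~\ref{l:rows} and \ref{l:depth}. Fix $l$, and write $D=D_z(l)$, $s=s(l)$ and
\[
\Theta=V(l)+n^\eps s-2\sqrt n-(M-z)/\sqrt n.
\]
We must show that $\Theta\le-n^{1/4}$. A subsequence counted by $L(l)$ consists of at most $s$ constant runs, which occupy disjoint time intervals. By \eqref{e:up} and Cauchy--Schwarz,
\begin{equation}\label{e:L}
L(l)\le(M-z)/\sqrt n+Cn^\eps\bigl(s+n^{1/6}\sqrt s\bigr).
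\end{equation}

Suppose that $l>n^{0.26}$. Using only $F_z(l)\ge0$, we get
\[
\Theta\le-D+Kn^{1/3}+Cn^\eps\bigl(s+n^{1/6}\sqrt l\bigr).
\]
Here $D\ge n^{1/6-\eps}l^{2/3}\ge n^{0.339}$ and $s\le\min(l,n^{0.42})\le l^{2/3}n^{0.14}$. All the positive terms are $o(D)$, uniformly in $l$, so $\Theta\le-D/2$.

Now suppose that $n^{0.16}\le l\le n^{0.26}$. Let $k_1\le\dots\le k_z\le l$ be optimal for $F_z(l)$. Let $j_*$ be the first $j$ with $D_j(k_j)>u$, or $z+1$ if there is none. Apply \eqref{e:low} to the at most $l$ constant runs before $j_*$. This gives
\[
\#\{j<j_*:r_j=k_j\}\ge\frac{j_*-1}{\sqrt n}-\mathcal E,\qquad\mathcal E=n^{4/15+\eps}+Cn^{1/6+\eps}\sqrt l.
\]
If $j_*=z+1$, it follows that $\ell_z(l)-F_z(l)\le2\sqrt n-D+\mathcal E$. Otherwise, since $k_j\ge k_{j-1}$,
\[
\#\{j_*<j\le z:r_j=k_j\}\ge\sum_{j=j_*+1}^z\bigl(\ell_j(k_j)-\ell_{j-1}(k_{j-1})\bigr)\ge\ell_z(l)-\ell_{j_*}(k_{j_*}),
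\]
and so $\ell_z(l)-F_z(l)\le2\sqrt n-u+1+\mathcal E$. In both cases, \eqref{e:L} gives $\Theta\le-\min(D,u)+C\mathcal E$.

We have $\min(D,u)\ge n^{0.272}$, while $n^{4/15+\eps}\le n^{0.268}$. Also $n^{1/6+\eps}\sqrt l$ is at most $n^{0.298}=o(u)$, and at most $n^{2\eps}l^{-1/6}D=o(D)$. Hence $\Theta\le-n^{0.272}/2$.
\end{proof}

\section{Convergence to the directed landscape}\label{s:land}

Theorem~\ref{t:sheet} handles rectangles that cross a single horizontal strip. We now join strips together and prove the results of the introduction.

\subsection{Metric composition}

Let $R=(x_0,x_1]\times(y_0,y_2]$ and $y_0<y_1<y_2$. For $x\in[x_0,x_1]$, put
\[
R^-(x)=(x_0,x]\times(y_0,y_1],\qquad R^+(x)=(x,x_1]\times(y_1,y_2].
\]
The classical passage times satisfy
\begin{equation}\label{e:comp}
G(R)=\max_x\bigl[G(R^-(x))+G(R^+(x))\bigr].
\end{equation}

\begin{proposition}\label{p:comp}
The operators $X(R^\pm(x))$, $x\in[x_0,x_1]$, commute and have the joint law of the $G(R^\pm(x))$. With $|R|$ denoting area,
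\[
\Bigl\|X(R)-\max_x\bigl[X(R^-(x))+X(R^+(x))\bigr]\Bigr\|_2\le C|R|^{1/8}.
\]
\end{proposition}
\begin{proof}
All these operators preserve the span of each $R$-equivalence class. Fix a class with $m\ge1$ points in $R$, of which $m^-$ are low, that is, below height $y_1$, and $m^+$ are high. A permutation is determined by the coloring $c$ of its positions as low or high, together with the relative orders of the two groups. Thus
\[
\ell^2(S_m)=\bigoplus_c\ell^2(S_{m^-})\otimes\ell^2(S_{m^+}).
\]
Given $c$, let $i^-$ and $i^+$ count the low and high positions in $(0,i]$. For a cut after position $i$, the two operators are $X(0,i^-)$ on the first factor and $X(i^+,m^+)$ on the second. In each factor these intervals lie on one chain. This proves commutativity, and Lemma~\ref{l:chain} gives the joint law. Let $Y_i$ be the sum of the two operators, and let $Y=\max_{0\le i\le m}Y_i$. By \eqref{e:comp}, $Y$ has the law of $X(0,m)$.

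Let $\xi=\xi^-\otimes\xi^+$ be a unit joint eigenvector of the labels along these two chains, in the summand $c$. We use $Y_i$ and $Y$ also for its eigenvalues. We bound
\[
\langle\xi,J(0,b)\xi\rangle=\|g_1\cdots g_{b-1}\xi\|^2.
\]
By \eqref{e:g}, if positions $i$ and $i+1$ have the same color, then $g_i$ acts as a generator on the corresponding factor. Otherwise it exchanges the two colors and leaves both factors unchanged, with an additional term $\kappa\cdot\mathrm{Id}$ when $i$ is low and $i+1$ is high.

Apply $g_{b-1},\dots,g_1$ in turn. If position $b$ is low, the additional term never arises, and the result is $(g_1\cdots g_{b^--1}\xi^-)\otimes\xi^+$ with a new coloring. If position $b$ is high, the additional term can be taken at most once, because the position carried to the left is low afterwards. Never taking it gives $\xi^-\otimes(g_1\cdots g_{b^+-1}\xi^+)$. Taking it at the low position $i<b$ gives
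\[
\kappa\,(g_1\cdots g_{i^--1}\xi^-)\otimes(g_{i^++1}\cdots g_{b^+-1}\xi^+).
\]
By the first bound in \eqref{e:JX}, these three kinds of vectors have norms at most $Q^{Y_b}$, $Q^{Y_0}$ and $\kappa Q^{Y_i}$. The second bound in \eqref{e:JX} now gives
\[
\langle\xi,Q^{2X(0,m)}\xi\rangle\le Q^2m(1+\kappa m)^2Q^{2Y}.
\]
Lemma~\ref{l:GT} with $\eta=0$ yields $\|X(0,m)-Y\|_1\le C\log(m+1)$. By \eqref{e:interp}, $\|X(0,m)-Y\|_2\le Cm^{1/8}$. Average the square over classes, using that $m$ has mean $|R|$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Let $-T=t_0<t_1<\dots<t_h=T$ include all the times in $\bu_1,\dots,\bu_r$. Cut $\Omega$ into strips at the heights $t_jN$. As above,
\[
\mathcal H=\bigoplus_c\bigotimes_{j=1}^h\ell^2(S_{m_j}),
\]
where $c$ assigns each horizontal coordinate to a strip and $m_j$ is the number of points in strip $j$.

Fix an integer $K\ge1$. Given $c$, let $a_0,a_1,b_0,b_1$ count the horizontal coordinates of strip $j$ to the left of
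\[
t_{j-1}N-2KN^{2/3},\quad t_{j-1}N+2KN^{2/3},\quad t_jN-2KN^{2/3},\quad t_jN+2KN^{2/3},
\]
respectively. If $a_1<b_0$, choose for this strip a chain that contains $(a_1,b_0]\subset(a_0,b_0]\subset(a_0,b_1]$. Otherwise choose any chain.

The coloring and the labels along these chains commute. By Lemma~\ref{l:chain}, jointly with the coordinates of the points, they have the same law as the coloring and the Robinson--Schensted shapes of $\Pi$. Let $R$ be any rectangle whose top and bottom are among the heights $t_jN$. By Lemma~\ref{l:chain} and \eqref{e:comp}, $G(R)$ is a function of those data. Let $\widehat G^K(R)$ be the same function with labels in place of shapes, and let $\widehat G_N^K(\bu)$ be its rescaling. These operators commute and have the joint law of the $G_N(\bu)$.

We show that for every $\bu=(x,s;y,t)$ with $s,t\in\{t_1,\dots,t_{h-1}\}$,
\begin{equation}\label{e:claim}
\lim_{K\to\infty}\limsup_{N\to\infty}\|X_N(\bu)-\widehat G_N^K(\bu)\|_2=0.
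\end{equation}
The theorem then follows by taking $Y_{N,i}=\widehat G_N^{K_N}(\bu_i)$, with $K_N\to\infty$ slowly enough. We prove \eqref{e:claim} by induction on the number of strips between $s$ and $t$.

Suppose there is one strip, and let $K\ge\max(|x|,|y|)$. On each summand $c$, the unscaled operators are $X(a,b)$ and $\widehat G(a,b)$ for some $a_0\le a\le a_1$ and $b_0\le b\le b_1$. With probability tending to one, $a_1<b_0$, the count $n=b_0-a$ is of order $N^2$, and $(a_1-a_0)+(b_1-b_0)=O(N^{5/3})$. On this event the chain contains $(a,b_0]\subset(a_0,b_0]\subset(a_0,b]$, and Theorem~\ref{t:sheet} applies with a suitable window constant. It gives an $L^2$ error $o(N^{1/3})$. The complementary event also contributes $o(N^{1/3})$, by the $L^4$ bound in \eqref{e:interp}.

Now suppose that $s<t_j<t$. For a finite nonempty set $\Gamma\subset\mathbb R$, write
\[
X_N^\Gamma=\max_{v\in\Gamma}\bigl[X_N(x,s;v,t_j)+X_N(v,t_j;y,t)\bigr].
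\]
The operators in the maximum commute by Proposition~\ref{p:comp}. Define $G_N^\Gamma$, $\widehat G_N^{K,\Gamma}$ and $\cL^\Gamma$ in the same way. The centering terms are additive, so Proposition~\ref{p:comp} and the equalities in law give
\[
\|X_N(\bu)-X_N^\Gamma\|_2\le\|G_N(\bu)-G_N^\Gamma\|_2+O(N^{-1/12}),\qquad
\|\widehat G_N^K(\bu)-\widehat G_N^{K,\Gamma}\|_2=\|G_N(\bu)-G_N^\Gamma\|_2.
\]
Lemma~\ref{l:coupling} and the induction hypothesis give
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\|X_N^\Gamma-\widehat G_N^{K,\Gamma}\|_2=0.
\]
At each fixed argument, $G_N$ is bounded in $L^4$. This follows from \eqref{e:BDJ} by conditioning on the number of points. Hence $\|G_N(\bu)-G_N^\Gamma\|_2\to\|\cL(\bu)-\cL^\Gamma\|_2$, and the double upper limit in \eqref{e:claim} is at most $2\|\cL(\bu)-\cL^\Gamma\|_2$.

The landscape is continuous and satisfies $\cL(\bu)=\max_v[\cL(x,s;v,t_j)+\cL(v,t_j;y,t)]$, see \citet{DOV}. Let $\Gamma$ increase to the rationals. Then $\cL(\bu)-\cL^\Gamma$ decreases to zero, and dominated convergence proves \eqref{e:claim}. \qed

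\begin{proof}[Proof of Corollary~\ref{c:main}]
Apply Lemma~\ref{l:coupling} to $X_N(\bu_i)$ and $Y_{N,i}$. The difference of the coupled variables tends to zero in probability. Both converge in law to $\cL(\bu_i)$, which has a rescaled Tracy--Widom law and hence no atoms. So $\|f_i(X_N(\bu_i))-f_i(Y_{N,i})\|_2\to0$. The factors in \eqref{e:main} are bounded, so we may replace them one at a time. The resulting trace is $\E\prod_if_i(G_N(\bu_i))$, which has the stated limit.
\end{proof}

\subsection{The symmetric group}\label{s:q1}

\begin{proof}[Proof of Proposition~\ref{p:q1}]
For $q=1$, the algebra acting on an $R$-equivalence class is the group algebra of the permutations of its horizontal coordinates in $R$. The isotypic projections do not depend on the order of these coordinates. So an interval exchange $\phi$ of the horizontal side of $\Omega$ induces a $\tau$-preserving isomorphism, which takes $X(I\times I')$ to $X(\phi(I)\times I')$ whenever $\phi(I)$ is an interval.

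Fix $x,y$ and $0<\delta<1/2$, and let
\[
\bu=(0,0;y-x,1),\qquad\bu'=(0,\delta;y-x,1-\delta),\qquad\bu''=(x,\delta;y,1-\delta).
\]
For large $N$, the horizontal sides of $R_N(\bu')$ and $R_N(\bu'')$ have equal length and lie inside that of $R_N(\bu)$. An interval exchange of the large side takes one to the other. With $f=\arctan$, it follows that
\[
\|f(X_N(\bu))-f(X_N(\bu'))\|_2=\|f(X_N(\bu))-f(X_N(\bu''))\|_2.
\]
If \eqref{e:main} held for $r=2$, the same identity would hold for $\cL$. Letting $\delta\to0$ and using continuity, we would get, almost surely,
\[
\cL(x,0;y,1)=\mathcal A(y-x)\quad\text{for all }x,y,\qquad\text{where }\mathcal A=\cL(0,0;\cdot,1).
\]
The Airy sheet $\mathcal S(x,y)=\cL(x,0;y,1)$ satisfies
\[
\mathcal S(x,y)+\mathcal S(x+v,y+v)\ge\mathcal S(x,y+v)+\mathcal S(x+v,y),\qquad v>0,
\]
see \citet{DOV}. Thus $\mathcal A$ would be concave. This is impossible, since the increments of the parabolic Airy process $\mathcal A$ are locally absolutely continuous with respect to Brownian motion \citep{CH}.
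\end{proof}

\appendix
\section{The discrete Bessel kernel}

Let $\mu$ be a Plancherel diagram with a Poisson$(\theta^2)$ number of boxes. Write $\mathsf J_x=\mathsf J_x(2\theta)$ for the Bessel function, and let $\mathbf j_x=(\mathsf J_{x+i})_{i\ge0}\in\ell^2$. By \citet{BOO} and \citet{Jo}, the points $\mu(k)-k+1$, $k\ge1$, form a determinantal process on $\mathbb Z$ with kernel $\langle\mathbf j_x,\mathbf j_y\rangle$.

\begin{lemma}\label{l:bessel}
Let $v\ge\theta^{1/3}\ge1$, and let $\Xi$ be the set of points of this process in $[2\theta-v,\infty)$. For all $d>0$,
\begin{align}
\E|\Xi|&\le Cv^{3/2}\theta^{-1/2},\label{e:count}\\
\Prob(\text{two points of }\Xi\text{ are within distance }d)&\le Cd^3v^3\theta^{-2}.\label{e:gap}
\end{align}
\end{lemma}
\begin{proof}
Put $\alpha=1/v$ and $\beta=4\theta\sinh(\alpha/2)$, so that $2\theta\alpha\le\beta\le2\theta\alpha+C$. Apply Parseval's identity to $\sum_x\mathsf J_x\zeta^x=e^{\theta(\zeta-1/\zeta)}$ on the circle $|\zeta|=e^{\alpha/2}$. This gives
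\begin{align*}
\sum_xe^{\alpha x}\mathsf J_x^2&=\frac1{2\pi}\int_{-\pi}^\pi e^{\beta\cos t}\,dt\le Ce^{2\theta\alpha}(v/\theta)^{1/2},\\
\sum_xe^{\alpha x}(\mathsf J_x-\mathsf J_{x-1})^2&=\frac1{2\pi}\int_{-\pi}^\pi|1-e^{\alpha/2+it}|^2e^{\beta\cos t}\,dt\le Ce^{2\theta\alpha}(v/\theta)^{3/2}.
\end{align*}
We used $\cos t\le1-t^2/5$, $|1-e^{\alpha/2+it}|^2\le C(\alpha^2+t^2)$ and $\alpha^2\le v/\theta$.

Let $x_0=\lceil2\theta-v\rceil$. Since $1+i\le ve^{\alpha i}$ for $i\ge0$, the first bound gives
\[
\E|\Xi|=\sum_{x\ge x_0}\|\mathbf j_x\|^2=\sum_{i\ge0}(1+i)\mathsf J_{x_0+i}^2\le Cv^{3/2}\theta^{-1/2}.
\]
The second gives $\|\mathbf j_{x+1}-\mathbf j_x\|^2\le C(v/\theta)^{3/2}$ for $x\ge x_0$. The probability that both $x$ and $x+i$ are occupied is a Gram determinant. It is at most
\[
\|\mathbf j_x\|^2\,\|\mathbf j_{x+i}-\mathbf j_x\|^2\le Ci^2(v/\theta)^{3/2}\|\mathbf j_x\|^2.
\]
Summing over $x\ge x_0$ and $1\le i\le d$ proves \eqref{e:gap}.
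\end{proof}

\end{document}
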